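\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\title{The Maximum Likelihood Degree\\ in Every Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Catanese, Ho\c{s}ten, Khetan and Sturmfels bounded the number of critical points of a product of powers of polynomials, provided that this number is finite. We prove an inequality for all polynomials and all positive exponents. It bounds simultaneously the components of the critical locus, of every dimension, and those of the locus where the hypersurfaces fail to cross normally. The weight given to each codimension is optimal. For finite parametrizations we also show that the ratio of the maximum likelihood degree to its generic value cannot decrease under a general hyperplane section. Both results come from a B\'ezout inequality for degeneracy loci of polynomial matrices.
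\end{abstract}

\section{Introduction}

Consider a model ${\bf f}=(f_1,\ldots,f_n)$ given by polynomials of degrees $b_1,\ldots,b_n\geq 1$ in the parameters $\theta_1,\ldots,\theta_d$, and a vector of positive data $u=(u_1,\ldots,u_n)$. Maximizing the likelihood $f_1^{u_1}\cdots f_n^{u_n}$ leads to the critical equations
\begin{equation}\label{crit}
\sum_{i=1}^n \frac{u_i}{f_i}\,\frac{\partial f_i}{\partial\theta_k}\,=\,0\qquad(k=1,\ldots,d)
\end{equation}
on the open set $U=\{\theta\in\C^d: f_1\cdots f_n\neq 0\}$. For general $u$, the number of solutions, counted with multiplicity, is the {\em maximum likelihood degree} (ML degree) of ${\bf f}$. For $j\geq0$ put
\begin{equation}\label{Gj}
G_j\,=\,[z^j]\,\frac{(1-z)^j}{\prod_{i}(1-b_iz)}\,=\,[w^j]\,\frac{(1+w)^{n-1}}{\prod_{i}\bigl(1-(b_i-1)w\bigr)}.
\end{equation}
The second form follows from the first by substituting $z=w/(1+w)$ in a residue. Catanese, Ho\c{s}ten, Khetan and Sturmfels \cite[Theorem 1]{CHKS} proved that the ML degree, if finite, is at most $G_d$, with equality for generic polynomials.

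That theorem is silent when the solutions of (\ref{crit}) form curves or surfaces, as they may for unidentifiable models or special data. It also takes no account of how far a given model is from being generic. One inequality deals with both points.

Let $F_1,\ldots,F_n$ be the homogenizations of the $f_i$, and let $F_0=\theta_0$. Let $\Delta\subset\PP^d$ be the {\em non-normal crossing locus}: the set of points where the differentials of those $F_0,\ldots,F_n$ that vanish there are linearly dependent. We shall see that
$$\Sigma\,=\,\{\hbox{solutions of (\ref{crit}) in }U\}\,\cup\,\Delta$$
is the closed set where a certain matrix drops rank. This gives each irreducible component $Z$ of $\Sigma$ a positive integer $\mult(Z)$, defined in Section 2. For an isolated critical point it is the usual multiplicity.

\begin{thm}\label{main}
Let $f_1,\ldots,f_n$ be arbitrary polynomials of degrees $b_1,\ldots,b_n$ in $d$ unknowns, and let $u$ be an arbitrary positive vector. Then
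\begin{equation}\label{LYM}
\sum_{Z}\frac{\mult(Z)\cdot\deg(Z)}{G_{\codim Z}}\,\,\leq\,\,1,
\end{equation}
where $Z$ runs over the irreducible components of $\Sigma$. No denominator in this sum is zero. Equality holds in the following cases:
\begin{enumerate}
\item[(a)] $\Sigma$ is finite and $G_d>0$;
\item[(b)] the $f_i$ are generic polynomials in $\theta_1,\ldots,\theta_j$ alone, where $1\leq j\leq d$ and $G_j>0$. All components then have codimension $j$.
\end{enumerate}
\end{thm}

By (b), none of the weights $1/G_j$ can be increased, even if all the others are dropped. Thus (\ref{LYM}) implies every inequality of this shape that holds for all models of the given degrees. The bound of \cite{CHKS} is obtained by keeping only the isolated critical points. Keeping more gives the following.

\begin{cor}\label{cor}
(1) If (\ref{crit}) has finitely many solutions in $U$, then their number, counted with multiplicity, is at most
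$$G_d\cdot\Bigl(1-\sum_{Z\subset\Delta}\frac{\mult(Z)\cdot\deg(Z)}{G_{\codim Z}}\Bigr).$$
(2) In all cases, the degrees of the components of the critical locus add up to at most $\max(G_1,\ldots,G_d)$. This equals $G_d$ if some $b_i\geq2$.
\end{cor}

For instance, four quadrics in two unknowns have $G_1=7$ and $G_2=25$. If $\Sigma$ consists of a curve of degree $c$ and $k$ further points, then $c/7+k/25\leq1$. In the independence model for two binary variables, $\Delta$ consists of four lines, and the bound $25$ improves to $10$. The pair $f_1=\theta_1$, $f_2=1-\theta_1$ with $d=2$ has a line of critical points although $G_2=0$. So the finiteness hypothesis of \cite{CHKS} cannot simply be erased.

Our second result breaks the bound of \cite{CHKS} into $d$ steps. Let $m_j$ be the ML degree of the restriction of ${\bf f}$ to a general affine subspace of dimension $j$, with $m_0=1$.

\begin{thm}\label{sections}
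If the morphism ${\bf f}:U\to(\C^*)^n$ is finite, then
$$1\,\geq\,\frac{m_1}{G_1}\,\geq\,\frac{m_2}{G_2}\,\geq\,\cdots\,\geq\,\frac{m_d}{G_d}.$$
If $G_j=0$ then $m_j=0$, and the quotient is read as $0$.
\end{thm}

The plan is as follows. Section 2 treats degeneracy loci of arbitrary polynomial matrices. Its main result, Theorem \ref{det}, is reduced there to a statement about the growth of submodules in the section algebra of a homogeneous vector bundle. Section 3 proves that statement. In Section 4 we return to likelihood equations and derive Theorem \ref{main}. Section 5 is devoted to linear sections and Theorem \ref{sections}.

The closest earlier work is that of Kahle, Schenck, Sturmfels and Wiesmann \cite{KSSW}. They describe the likelihood equations of normal crossing arrangements by a matrix like ours, and show that the Euler characteristic of the complement has its generic value exactly for those arrangements. Corollary \ref{cor} is a quantitative counterpart of that criterion. Huh \cite{Huh} identified the ML degree of a smooth very affine variety with its signed Euler characteristic, and Budur and Wang \cite{BW} gave a topological bound in the singular case. Critical sets of positive dimension for linear forms are studied in \cite{CDFV}.

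Two special cases of Theorem \ref{main} are classical. For $n=1$ we have $G_j=(b_1-1)^j$, and (\ref{LYM}) is a form of the refined B\'ezout theorem \cite[\S12.3]{Ful}. Case (a) is the Porteous formula. For general determinantal and Lagrange systems, isolated solutions are bounded in \cite{HSSV}, and unweighted sums of degrees in \cite{ST}. What is new in (\ref{LYM}) is that all dimensions are bounded together, with optimal weights, for arbitrary $n$ and $b_i$. For linear forms $G_j=\binom{n-1}{j}$, and (\ref{LYM}) has the shape of the LYM inequality for antichains.

\section{Degeneracy Loci of Polynomial Matrices}

Fix integers $t_1,\ldots,t_n\geq0$ and $r\geq0$, and define $g_j$ by
$$\sum_{j\geq 0}g_jw^j\,=\,\frac{(1+w)^r}{\prod_i(1-t_iw)}.$$
The indices $j$ with $g_j>0$ form an initial segment of $\N$. Let $\FF=\bigoplus_i\OO(t_i)\,y_i$ on $\PP^d$. We consider a matrix with $n$ rows whose columns are
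$$\varphi_1,\ldots,\varphi_r\in H^0(\FF(1))\qquad\hbox{and}\qquad\xi_1,\ldots,\xi_c\in H^0(\FF),$$
for any $c$. Let $\CC$ be the cokernel of the resulting map $\OO(-1)^r\oplus\OO^c\to\FF$, and let $\Sigma$ be its support. We assume $\Sigma\neq\PP^d$.

We recall the {\em Buchsbaum--Rim multiplicity} \cite{BR,KT}. Let $\OO_x$ be a regular local ring of dimension $j\geq1$, and let $M\subset\OO_x^\rho$ be a submodule with nonzero quotient of finite length. Write $M^m$ for the image of $\Sym^mM$ in $\Sym^m\OO_x^\rho$. Then the colength of $M^m$ grows like $m^{j+\rho-1}/(j+\rho-1)!$ times a positive integer, the multiplicity. This integer depends only on the quotient $\OO_x^\rho/M$. If the quotient is $\OO_x/I$, it is the Hilbert--Samuel multiplicity of $I$.

For a component $Z$ of $\Sigma$ of codimension $j$, let $\mult(Z)$ be the multiplicity of $\CC|_L$ at a point of $Z\cap L$, where $L$ is a general linear space of dimension $j$. Put
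$$\delta_j\,=\sum_{\codim Z=j}\mult(Z)\cdot\deg(Z).$$
This is the sum of the multiplicities of $\CC|_L$ at the isolated points of $\Sigma\cap L$.

Our first step is to absorb the columns $\varphi_l$ into the bundle. Let $\PP^d$ be the space of lines in $V=\C^{d+1}$, and let $Q=(V\otimes\OO)/\OO(-1)$. This bundle is generated by sections $p_0,\ldots,p_d$ subject to $\sum_k\theta_kp_k=0$. Set
$$\EE\,=\,\FF\oplus Q^{r},\qquad\rho={\rm rank}\,\EE=n+rd,\qquad N=d+\rho-1.$$
Write $\varphi_l=\sum_{k=0}^d\theta_k\psi_{lk}$ with $\psi_{lk}\in H^0(\FF)$, and let $p_{lk}$ be the section $p_k$ of the $l$th copy of $Q$. Let $\MM\subset\EE$ be the subsheaf generated by the global sections
\begin{equation}\label{gens}
\xi_1,\ldots,\xi_c\qquad\hbox{and}\qquad\sigma_{lk}=p_{lk}+\psi_{lk}\quad(1\leq l\leq r,\ 0\leq k\leq d).
\end{equation}
Since $\sum_k\theta_k\sigma_{lk}=\varphi_l$, eliminating the $p_{lk}$ gives $\EE/\MM\cong\CC$.

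For any coherent subsheaf $\MM\subset\EE$ of rank $\rho$, let $\MM^m$ be the image of $\Sym^m\MM$ in $\Sym^m\EE$. The variety $Y={\rm Proj}\bigoplus_m\MM^m$ is irreducible of dimension $N$. It agrees with $\PP(\EE)$ over the open set where $\MM=\EE$. With $\eta=c_1(\OO_Y(1))$ and $H$ the hyperplane class of $\PP^d$, define
$$s_j(\MM)\,=\,\eta^{\rho-1+j}\cdot H^{d-j}\qquad(0\leq j\leq d).$$
We have $s_0(\MM)=1$. The numbers $s_j(\EE)$ are the coefficients of $1/c(\EE^*)$. Since $c(Q^*)=1/(1+H)$, we get $s_j(\EE)=g_j$.

\begin{thm}\label{det}
Let $\MM$ be generated by (\ref{gens}), and write $s_j=s_j(\MM)$. For $j=1,\ldots,d$ we have $s_j\geq0$ and
\begin{equation}\label{step}
s_j+\delta_j\leq g_j,\qquad g_{j-1}\,(s_j+\delta_j)\,\leq\,g_j\,s_{j-1}.
\end{equation}
Consequently $\delta_j=0$ whenever $g_j=0$, and $\,\sum_{g_j>0}\delta_j/g_j\leq1$. If $\Sigma$ is finite then $s_d+\delta_d=g_d$.
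\end{thm}

The proof counts sections. Put $A_{m,e}=H^0(\PP^d,\Sym^m\EE\otimes\OO(e))$ for $m,e\geq0$, and $A=\bigoplus A_{m,e}$. A global section of $\Sym^\ell(\EE^*)\otimes\OO(h)$, with $\ell,h\geq0$, acts by differentiation along the fibers. It gives an operator $A_{m,e}\to A_{m-\ell,e+h}$.

\begin{df}
A {\em submodule} of $A$ is a bigraded subspace $R=\bigoplus R_{m,e}$ that is stable under all these operators. For $0<q<1$ we set
$$R(q,e)=\sum_{h,m}\gamma_h\,q^m\dim R_{m,e+h},\qquad\hbox{where}\quad\sum_h\gamma_hx^h=\prod_{t_i>0}\ \sum_{k=0}^{t_i-1}q^{k/t_i}x^k.$$
\end{df}

The following is proved in Section 3.

\begin{prop}\label{growth}
For every submodule $R$ and every $0<q<1$, the ratio $R(q,e)/A(q,e)$ is a non-decreasing function of $e\in\N$.
\end{prop}

\begin{lemma}\label{nef}
Let $\MM\subset\EE$ be a coherent subsheaf of rank $\rho$ for which $\eta$ is nef. Then $s_d(\MM)\leq g_d$ and $\,g_{d-1}\,s_d(\MM)\leq g_d\,s_{d-1}(\MM)$.
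\end{lemma}

\begin{proof}
By the Leibniz rule, a local section of $\EE^*$ maps $\MM^m$ into $\MM^{m-1}$. Hence the spaces $R_{m,e}=H^0(\MM^m\otimes\OO(e))$ form a submodule. For all $m$ beyond a bound independent of $e$, we have $R_{m,e}=H^0(Y,m\eta+eH)$.

By Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz}, there is a very ample divisor $D$ on $Y$ such that $D+P$ has no higher cohomology for any nef $P$. For $P=m\eta+eH$, restriction to $D$ shows that $h^0(P)$ and $h^0(D+P)=\chi(D+P)$ differ by $O((m+e)^{N-1})$. Therefore
$$h^0(Y,m\eta+eH)\,=\,\sum_{i=0}^d s_{d-i}(\MM)\,\frac{m^{N-i}}{(N-i)!}\,\frac{e^i}{i!}\,+\,O\bigl((m+e)^{N-1}\bigr).$$
Fix $\varepsilon>0$, put $q=\exp(-1/\nu)$ and $e=\lfloor\varepsilon\nu\rfloor$, and let $\nu\to\infty$. The finitely many excluded values of $m$ contribute $O(\nu^d)$, and $\sum_mq^mm^k/k!\sim\nu^{k+1}$. We obtain
$$\frac{R(q,e)}{\nu^{N+1}\sum_h\gamma_h}\,\longrightarrow\,S(\varepsilon):=\sum_{i=0}^ds_{d-i}(\MM)\frac{\varepsilon^i}{i!}.$$
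The same applies to $\MM=\EE$, with limit $T(\varepsilon)=\sum_ig_{d-i}\varepsilon^i/i!>0$. Clearly $S\leq T$, and Proposition \ref{growth} shows that $S/T$ is non-decreasing for $\varepsilon>0$. Letting $\varepsilon\to0$ in $S\leq T$ and in $S'T-ST'\geq0$ gives the two assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
The class $\eta$ is base point free, so $s_j\geq0$. Restrict to a general linear space $L$ of dimension $j$. The bundle $\EE|_L$ has the same form as $\EE$, with $r(d-j)$ additional summands $\OO$, and these do not change the $g_i$. By Bertini's theorem, the variety attached to the image of $\MM$ in $\EE|_L$ is the preimage $Y_L$ of $L$ in $Y$. So $s_0,\ldots,s_j$ and $\delta_j$ are unchanged, and it suffices to prove (\ref{step}) for $j=d$.

Let $\MM'\supset\MM$ be the sheaf that equals $\EE$ near the isolated points of $\Sigma$ and equals $\MM$ away from them. Its class $\eta'$ is nef. Indeed, a curve either lies in the fiber over one of these points, a projective space on which $\eta'$ is ample, or it is not contained in the base locus of the sections (\ref{gens}).

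The difference $\chi(\MM'^m)-\chi(\MM^m)$ is the sum of the colengths of $\MM^m$ at the isolated points. Comparing coefficients of $m^N/N!$ gives $s_d(\MM')=s_d+\delta_d$. A general hyperplane misses these points, so $s_{d-1}(\MM')=s_{d-1}$. Now (\ref{step}) is Lemma \ref{nef} for $\MM'$. If $\Sigma$ is finite then $\MM'=\EE$, which gives the last assertion.

Finally, for $g_j>0$ we have $\delta_j/g_j\leq s_{j-1}/g_{j-1}-s_j/g_j$. These inequalities add up to $\sum\delta_j/g_j\leq s_0/g_0=1$.
\end{proof}

\section{Growth of Submodules}

We now prove Proposition \ref{growth}. For $n=1$ and $r=0$ it amounts to the fact that a homogeneous ideal fills a non-decreasing proportion of the forms of each degree; compare Green's restriction theorem \cite{Gre}. In general we first reduce to submodules that are invariant under a large group, and then compare two probability measures. The reduction is the argument behind the uniqueness of Harder--Narasimhan filtrations, also used for antichains in \cite{KEL}. The couplings follow the methods of Holley \cite{Hol} and Efron \cite{Efr}. Differentiating powers of a module, as in Lemma \ref{nef}, is familiar for ideals from \cite{ELN}.

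The group $\mathcal G=GL(V)\times GL_r\times(\C^*)^n$ acts on $A$ and permutes its submodules. Fix $q$ and $e$, and put
$$\Phi(R)\,=\,\frac{R(q,e+1)}{A(q,e+1)}-\frac{R(q,e)}{A(q,e)}.$$
We must show that $\Phi\geq0$.

\begin{lemma}\label{inv}
The function $\Phi$ attains its minimum at a $\mathcal G$-invariant submodule.
\end{lemma}

\begin{proof}
The submodules form a closed subset of the compact space $\prod_{m,k}{\rm Gr}(A_{m,k})$, where ${\rm Gr}$ is the disjoint union of all Grassmannians. The function $\Phi$ is a uniformly convergent linear combination of the numbers $\dim R_{m,k}$, so it is continuous. It satisfies
$$\Phi(R+R')+\Phi(R\cap R')=\Phi(R)+\Phi(R').$$
Hence the minimizers form a nonempty compact set closed under sums. Choose one that maximizes $\sum2^{-m-k}\dim R_{m,k}/\dim A_{m,k}$. It contains every other minimizer, and is therefore invariant.
\end{proof}

Let $\kappa=\min(d,r)$, and let $\mu$ range over partitions with at most $\kappa$ parts. We use two standard facts about Schur functors \cite[Chapters 2 and 4]{Wey}. The Cauchy formula gives $\Sym(Q\otimes\C^r)=\bigoplus_\mu S_\mu Q\otimes S_\mu\C^r$. By the Borel--Weil theorem, $H^0(S_\mu Q(a))$ is, for $a\geq0$, the irreducible $GL(V)$-module of highest weight $(\mu_1,\ldots,\mu_d,-a)$. Thus $A_{m,k}$ is the direct sum of the pairwise non-isomorphic irreducible $\mathcal G$-modules
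$$A(\alpha,\mu,a)\,=\,H^0(S_\mu Q(a))\otimes S_\mu\C^r\cdot y^\alpha,$$
where $\alpha\in\N^n$, $\,|\alpha|+|\mu|=m$ and $a=t\cdot\alpha+k$. An invariant submodule $R$ is the sum of the $A(\alpha,\mu,a)$ over some set $\UU$ of triples with $a\geq t\cdot\alpha$.

\begin{lemma}\label{moves}
Let $(\alpha,\mu,a)\in\UU$. Then
\begin{enumerate}
\item[(1)] $(\alpha',\mu,a)\in\UU$ whenever $0\leq\alpha'\leq\alpha$;
\item[(2)] $(\alpha,\mu',a+1)\in\UU$ for every partition $\mu'$ with $\mu_i-1\leq\mu'_i\leq\mu_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by applying $\partial/\partial y_i$, which is a section of $\EE^*(t_i)$.

For (2), let $\ell=|\mu|-|\mu'|$. Write $M_\lambda$ for the summand indexed by $\lambda$ in the polynomial ring on $d\times r$ matrices $X$. We claim that $M_{\mu'}\cdot M_{(1^\ell)}$ has nonzero projection to $M_\mu$. Statements of this kind go back to \cite{DEP}; here is a proof. Let $\chi_\lambda$ be the character of $S_\lambda$, and let $X'$ be a second $d\times r$ matrix. As a function of $X$, the polynomial $\chi_\lambda(XX'^T)$ lies in $M_\lambda$, and it is nonzero if $\lambda$ has at most $\kappa$ parts. By Pieri's rule, $\chi_\mu$ occurs in $\chi_{\mu'}\chi_{(1^\ell)}$. This proves the claim.

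Differentiation is adjoint to multiplication. So the differential operators in $M_{(1^\ell)}^*$ map $M_\mu$ to a space with nonzero projection to $M_{\mu'}$. In other words, the bundle map
$$\bigl(\wedge^\ell Q^*(1)\otimes\wedge^\ell(\C^r)^*\bigr)\otimes\bigl(S_\mu Q(a)\otimes S_\mu\C^r\bigr)\,\longrightarrow\,S_{\mu'}Q(a+1)\otimes S_{\mu'}\C^r$$
is nonzero. Both factors on the left are globally generated, since $\wedge^\ell Q^*(1)\cong\wedge^{d-\ell}Q$. Hence some operator sends an element of $A(\alpha,\mu,a)$ to an element with nonzero component in $A(\alpha,\mu',a+1)$. As $R$ is a sum of summands, it contains this one.
\end{proof}

We shall use the following remark twice. Let $p$ and $p'$ be probability distributions on $\mathbb Z$ supported on intervals. Write $p'\preceq p$ if both endpoints of the support of $p'$ are at most those of $p$, and $p'/p$ is non-increasing on the common support. This implies that $p'$ is stochastically smaller than $p$. Suppose that
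\begin{equation}\label{twosided}
p'\,\preceq\,p\,\preceq\,p'(\,\cdot-1).
\end{equation}
Sample $K\sim p$ and $K'\sim p'$ as the quantiles of one uniform random variable. Then $K-1\leq K'\leq K$.

For $a\in\N$ define a probability distribution $P_a$ on partitions by
$$P_a(\mu)=\frac{q^{|\mu|}\dim A(0,\mu,a)}{W(a)},\qquad W(a)=\sum_\mu q^{|\mu|}\dim A(0,\mu,a).$$
Weyl's dimension formula gives
\begin{equation}\label{weyl}
\dim A(0,\mu,a)\,=\,\dim S_\mu\C^d\cdot\dim S_\mu\C^r\cdot\frac1{d!}\prod_{i=1}^d(\mu_i+a+d+1-i).
\end{equation}
In particular $W$ is a polynomial in $a$.

\begin{lemma}\label{couple}
There is a coupling of $\mu\sim P_a$ and $\mu'\sim P_{a+1}$ in which $\mu_i-1\leq\mu_i'\leq\mu_i$ for all $i$. The sequence $W(a)$ is log-concave.
\end{lemma}

\begin{proof}
Put $x_i=\mu_i+\kappa-i$ for $i\leq\kappa$, and $a_0=a+d+1-\kappa$. By (\ref{weyl}) and Weyl's formula for its first two factors, $P_a$ is proportional to
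$$\prod_{i<j}(x_i-x_j)^2\prod_iv(x_i)(x_i+a_0),\qquad\hbox{where}\quad v(s)=q^s\prod_{k=1}^{|d-r|}(s+k).$$
Run two Markov chains $x$ and $x'$, for $P_a$ and $P_{a+1}$, from the same initial state. At each step choose $i$ at random, and resample $x_i$ and $x_i'$ from their conditional laws $p$ and $p'$ given the other coordinates, using the same quantile. Here
$$p(s)\ \propto\ v(s)\,(s+a_0)\prod_{j\neq i}(s-x_j)^2\qquad\hbox{for }\ x_{i+1}<s<x_{i-1},$$
with $x_0=\infty$ and $x_{\kappa+1}=-1$. The formula for $p'$ has $x'$ and $a_0+1$ in place of $x$ and $a_0$.

Suppose that $x_j-1\leq x_j'\leq x_j$ for all $j$. Then the supports are ordered as (\ref{twosided}) requires. Up to a constant, $p'(s)/p(s)$ is the product of the non-increasing positive functions
$$\frac{s+a_0+1}{s+a_0}\qquad\hbox{and}\qquad\Bigl(\frac{s-x_j'}{s-x_j}\Bigr)^2.$$
Likewise, $p'(s-1)/p(s)$ is the product of the non-decreasing positive functions
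$$\frac{v(s-1)}{v(s)}\qquad\hbox{and}\qquad\Bigl(\frac{s-1-x_j'}{s-x_j}\Bigr)^2.$$
So (\ref{twosided}) holds, and the inequalities $x-1\leq x'\leq x$ persist. Each chain is irreducible and aperiodic, so their laws converge to $P_a$ and $P_{a+1}$. Any limit point of the joint laws is the desired coupling.

By (\ref{weyl}), the ratio $W(a+1)/W(a)$ is the $P_a$-expectation of
$$\prod_{i=1}^d\Bigl(1+\frac1{\mu_i+a+d+1-i}\Bigr).$$
In the coupling we have $\mu_i'+a+1\geq\mu_i+a$. Hence this ratio is non-increasing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
By Lemma \ref{inv} we may assume that $R$ is invariant. Order the indices so that $t_i>0$ exactly for $i\leq n'$. Fix the exponents $\alpha_i$ for $i>n'$. For $k\in\N^{n'}$ put $\alpha_i=\lfloor k_i/t_i\rfloor$ for $i\leq n'$, and for $a\geq|k|$ define
$$\omega(k,a)\,=\,P_a\{\mu:(\alpha,\mu,a)\in\UU\}.$$
By Lemmas \ref{moves} and \ref{couple}, the pair $(W,\omega)$ has the following property:
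\begin{quote}
$(*)$ \ $W$ is positive, log-concave and of polynomial growth, while $\omega$ is non-increasing in each $k_i$ and non-decreasing in $a$.
\end{quote}
Dividing $k_i$ by $t_i$ with remainder, we see that $R(q,e)$ is the sum over the fixed exponents, with weight $q^{\alpha_{n'+1}+\cdots+\alpha_n}$, of
\begin{equation}\label{sum}
\sum_{k\in\N^{n'}}\Bigl(\prod_{i\leq n'}q^{k_i/t_i}\Bigr)\,W(e+|k|)\,\omega(k,e+|k|).
\end{equation}
The same formula with $\omega=1$ gives $A(q,e)$. So it suffices to show that (\ref{sum}), divided by its value for $\omega=1$, is non-decreasing in $e$.

We sum out the last coordinate. Let $\beta=q^{1/t_{n'}}$, and for $k\in\N^{n'-1}$ put
$$\tilde W(a)=\sum_{j\geq0}\beta^jW(a+j),\qquad\tilde\omega(k,a)=E\bigl[\omega((k,K),a+K)\bigr],$$
where $K$ takes the value $j$ with probability $\beta^jW(a+j)/\tilde W(a)$. Then (\ref{sum}) equals the analogous sum for $(\tilde W,\tilde\omega)$ over $\N^{n'-1}$.

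Let $K'$ be the corresponding variable for $a+1$. The laws of $K$ and $K'$ satisfy (\ref{twosided}). The first relation holds because $W$ is log-concave. The second holds because $K'+1$ is distributed like $K$ conditioned on $K\geq1$. So we may arrange that
$$K'\leq K\qquad\hbox{and}\qquad a+1+K'\geq a+K.$$
By $(*)$, this gives $\tilde\omega(k,a+1)\geq\tilde\omega(k,a)$. It also shows that
$$\frac{\tilde W(a+1)}{\tilde W(a)}\,=\,E\Bigl[\frac{W(a+K+1)}{W(a+K)}\Bigr]$$
is non-increasing in $a$. The remaining parts of $(*)$ clearly pass to $(\tilde W,\tilde\omega)$. After $n'$ such steps, the quotient in question is the final function $\omega$ evaluated at $a=e$. It is non-decreasing by $(*)$.
\end{proof}

\section{Models defined by Arbitrary Polynomials}

We apply Section 2 with $t_i=b_i-1$ and $r=n-1$, so that $g_j=G_j$ by (\ref{Gj}). The columns of our matrix are
\begin{equation}\label{cols}
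\varphi_l=\frac{F_l}{u_l}\,y_l-\frac{F_n}{u_n}\,y_n\quad(l<n),\qquad\xi_k=\sum_{i=1}^n\frac{\partial F_i}{\partial\theta_k}\,y_i\quad(k=1,\ldots,d).
\end{equation}

\begin{lemma}\label{locus}
The matrix (\ref{cols}) drops rank exactly on the set $\Sigma$ of the Introduction, and $\Sigma\neq\PP^d$. On $U$, its cokernel is the structure sheaf of the scheme defined by (\ref{crit}).
\end{lemma}

\begin{proof}
The rank drops at $\theta$ if and only if all the forms (\ref{cols}) vanish at some nonzero $y\in\C^n$. The $\varphi_l$ vanish if and only if $F_iy_i=u_iv$ for all $i$ and some $v\in\C$.

Suppose $v\neq0$. Then no $F_i$ with $i\geq1$ vanishes at $\theta$, and the remaining equations say that $\sum_iu_iF_i^{-1}\partial F_i/\partial\theta_k=0$ for $k\geq1$. If $\theta_0=0$, Euler's relation would give $\sum u_ib_i=0$, which is false. So these solutions are exactly the critical points in $U$.

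Suppose $v=0$. Then $y$ is supported on those $i$ with $F_i(\theta)=0$, and the remaining equations say that $\sum y_i\,dF_i$ is a multiple of $d\theta_0$. If $\theta_0\neq0$, Euler's relation forces this multiple to be zero. In either case, such a $y$ exists exactly when $\theta\in\Delta$.

A general point at infinity is of neither kind, so $\Sigma\neq\PP^d$. On $U$, the quotient of $\FF$ by the $\varphi_l$ is free on the generator $v=F_ny_n/u_n$. In this quotient $\xi_k$ becomes $v$ times the left side of (\ref{crit}).
\end{proof}

At an isolated critical point, (\ref{crit}) is a complete intersection. So its Hilbert--Samuel multiplicity is its length, as stated in the Introduction.

\begin{proof}[Proof of Theorem \ref{main}]
The inequality and the claim about denominators follow from Theorem \ref{det} and Lemma \ref{locus}.

The number of sections in (\ref{gens}) is now $d+r(d+1)=N$. They map $Y$ to $\PP^{N-1}$, so $s_d=\eta^N=0$. If $\Sigma$ is finite, Theorem \ref{det} therefore gives $\delta_d=G_d$. This proves (a).

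For (b), first regard the $f_i$ as a model in $j$ unknowns. By Bertini's theorem $\Delta$ is empty. Then $\Sigma$ is a closed subset of $\PP^j$ lying in $\C^j$, so it is finite, and its total multiplicity is $G_j$ by (a). In $\PP^d$ we have $\xi_k=0$ for $k>j$, and the other columns involve only $\theta_0,\ldots,\theta_j$. So the new $\Sigma$ is the cone over the old one. A general linear space of dimension $j$ projects isomorphically onto $\PP^j$, and hence $\delta_j=G_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The closures of the components of the critical locus are components of $\Sigma$, since $\Delta$ is closed and disjoint from $U$. If the critical locus is finite, the other components of $\Sigma$ are those of $\Delta$. Both bounds now follow from Theorem \ref{main}. If some $b_i\geq2$, the second form in (\ref{Gj}) shows that $G_j$ is non-decreasing in $j$.
\end{proof}

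Suppose $G_d>0$. It follows that, for any positive $u$, the equations (\ref{crit}) have exactly $G_d$ solutions if and only if $\Delta$ is empty. If the solutions are finite in number and $\Delta$ has dimension $s\geq0$, then at least $G_d/G_{d-s}$ of them are lost.

\section{ML Degree and Linear Sections}

To prove Theorem \ref{sections} we identify the numbers $s_j$ of the matrix (\ref{cols}) with the ML degrees $m_j$. This requires showing that no critical points escape to the boundary.

For $\theta\in U$ and nonzero $y\in\C^n$, put $\lambda_i=y_iF_i(\theta)$, and let $\xi=(\xi_1,\ldots,\xi_d)$ be the values of the forms in (\ref{cols}). The points $(\theta,[\lambda:\xi])$ lie in the bundle of lines in $\OO(1)^n\oplus\OO^d$ over $\PP^d$. Let $\Gamma$ be their closure. By Euler's relation, we have the following identity of $1$-forms on $\Gamma$, in any local trivialization:
\begin{equation}\label{forms}
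\sum_{k=1}^d\xi_k\Bigl(d\theta_k-\theta_k\frac{d\theta_0}{\theta_0}\Bigr)\,=\,\sum_{i=1}^n\lambda_i\,d\log f_i .
\end{equation}
For an affine subspace $L\subset\C^d$, let $\bar L\subset\PP^d$ be its closure and $L_0\subset\C^d$ its space of directions. The next lemma is a version of the familiar fact that limits of conormal directions are isotropic.

\begin{lemma}\label{iso}
Let $L$ be general of dimension $j$, with $1\leq j<d$. Then $\Gamma$ contains no point $(\theta,[0:\xi])$ with $\theta\in\bar L$ and $\xi\perp L_0$.
\end{lemma}

\begin{proof}
The locus $\lambda=0$ is $\PP^d\times\PP^{d-1}$. A point as in the statement lies in one of its subvarieties
$$X_1=\{\theta_0=1\},\qquad X_2=\Bigl\{\theta_0=0,\ \sum_{k\geq1}\theta_k\xi_k=0\Bigr\}.$$
These are contact manifolds of dimensions $2d-1$ and $2d-3$, with contact form $\sum_{k\geq1}\xi_k\,d\theta_k$.

Let $T$ be a component of $\Gamma\cap X_1$ or of $\Gamma\cap X_2$. Take a resolution of $\Gamma$ with a prime divisor $E$ dominating $T$. Near a general point of $E$, the forms $d\log f_i$ and $d\theta_0/\theta_0$ have at most logarithmic poles along $E$. The product of such a form with a function vanishing on $E$ is regular and pulls back to zero on $E$. This applies to the functions $\lambda_i$, and in the case of $X_2$ also to $\sum\theta_k\xi_k$. By (\ref{forms}), the contact form vanishes on the smooth locus of $T$. Hence $\dim T\leq d-1$ in $X_1$, and $\dim T\leq d-2$ in $X_2$.

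The conditions $\theta\in\bar L$ and $\xi\perp L_0$ define subvarieties of dimension $d-1$ in $X_1$ and $d-2$ in $X_2$. The affine group acts transitively on $X_1$ and on $X_2$. By Kleiman's transversality theorem, general translates of these subvarieties miss every $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sections}]
Choose positive $u_i$ that are algebraically independent over the field generated by the coefficients of ${\bf f}$. Such data are general. Consider an arc $\theta(\tau)$ that lies in $U$ for small $\tau\neq0$ and converges to a point of $\PP^d\setminus U$. Since ${\bf f}$ is finite, hence proper, the orders $\ord_\tau f_i$ are not all zero. Therefore
\begin{equation}\label{res}
\sum_iu_i\,\ord_\tau f_i\,\neq\,0 .
\end{equation}
A curve of critical points would contain an arc of this kind along which $\sum u_i\,d\log f_i$ vanishes, contradicting (\ref{res}). So the critical locus is finite, and $m_d\leq\delta_d$. By (\ref{step}), it remains to show that $s_j=m_j$ for $1\leq j<d$.

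Let $L$ be general of dimension $j$, and let $Y_L$ be the preimage of $\bar L$ in $Y$. Consider the sections $\sigma_{lk}$ of $\OO_Y(1)$, together with the $j$ sections $\sum_kv_k\xi_k$ for $v$ in a basis of $L_0$. Their number is $\rho-1+j=\dim Y_L$. The set $U\cap L$ is disjoint from $\Sigma$, so $Y_L$ agrees with $\PP(\EE)$ over it. There, by the computation in Lemma \ref{locus}, the zero scheme of these sections is isomorphic to the critical scheme of ${\bf f}|_L$.

Suppose they have a common zero over $\bar L\setminus U$. Choose an arc in $Y_L$ that converges to it and lies over $U\cap L$ for $\tau\neq0$. Represent it by Laurent series $\theta(\tau),y(\tau),p(\tau)$, scaled so that both $\theta$ and the vector $(\sigma,\xi)$ have finite nonzero limits. Then $\sigma\to0$, while $\xi$ tends to a nonzero vector orthogonal to $L_0$. Since $\varphi_l=\sum_k\theta_k\sigma_{lk}\to0$, we have
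$$\lambda_i\,=\,u_iv(\tau)+o(1),\qquad\hbox{where }\ v=\lambda_n/u_n .$$
If $v\to0$, the limit point contradicts Lemma \ref{iso}. So $|v|$ is bounded below.

Now evaluate (\ref{forms}) along the arc. The vector with entries $\dot\theta_k-\theta_k\dot\theta_0/\theta_0$ lies in $L_0$ and is $O(1/\tau)$. Hence the left side is $o(1/\tau)$. The right side equals
$$\frac{v(\tau)}{\tau}\Bigl(\sum_iu_i\,\ord_\tau f_i+o(1)\Bigr).$$
This contradicts (\ref{res}).

The zero scheme therefore lies over $U\cap L$. Being both projective and affine, it is finite. It lies in the smooth locus of $Y_L$, so its length $m_j$ equals $\eta^{\rho-1+j}\cdot[Y_L]=s_j$.
\end{proof}

If ${\bf f}$ embeds $U$ as a closed subvariety of the torus, then $m_j$ equals $(-1)^j$ times the Euler characteristic of $U\cap L$, by \cite[Theorem 1]{Huh}. In that case Theorem \ref{sections} is an inequality between Euler characteristics of successive linear sections.

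Finiteness of the map ${\bf f}$ was used only in this section, to identify $s_j$ with $m_j$. The inequalities (\ref{step}) and Theorem \ref{main} hold for every model. We do not know whether Theorem \ref{sections} remains true assuming only that the numbers $m_j$ are finite.

\end{document}
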